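\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Exp}{\mathop{\mathbf E}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\poly}{\mathop{\rm poly}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\col}{\mathop{\rm col}\nolimits}

\begin{document}

\title{Robust Tanner Product Codes and Projection Games\\ in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how small the error of a two-query test can be when the test is built by generic
operations, that is, operations that make sense over every field. We give two general results.
First, consider a linear code in characteristic zero with a test of size $N$ whose local views
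have dimension at most $W$. We show that its coordinates split into pieces of dimension at most
$N^\beta$ that retain a $(2W)^{-O(\beta^{-1}\log(2/\beta))}$ fraction of the test.
Hence a generic code of polynomial length that is robustly testable with error $\delta$ needs
views of dimension $(1/\delta)^{\Omega(1)}$.
Second, we give an algorithm for satisfiable projection games whose labels lie in $\Q^W$ and whose
projections are linear. It satisfies the same fraction of the edges in time
$\exp(\tilde O(N^\beta))$. Under the Exponential Time Hypothesis the exponent of $W$ is optimal
up to the logarithmic factor.

It follows that, unless NP has subexponential algorithms, no reduction can prove the Projection
Games Conjecture with games of dimension $(1/\delta)^{o(1)}$ over the rationals. This covers
derandomized parallel repetition and two-query agreement tests on arbitrary set systems. Over
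finite fields we show that any linear code that escapes the bound contains a multiplication code.
\end{abstract}

\section{Introduction}

A locally testable code (LTC) comes with a randomized test that reads a small view of a word and
checks it against the code. Ben-Sasson and Sudan~\cite{BS} call the test \emph{robust} if distance
from the code shows up as distance of the average view from the legal views. They expressed such
tests as Tanner products~\cite{Tanner} and proved that tensor powers of any linear code of large
distance are robustly testable. Their aim was to learn how much of local testing, and of
probabilistically checkable proofs (PCPs), can be had without algebra.

For constant robustness a great deal is now known. Tensor powers of order at least three are
robustly testable at every distance~\cite{Viderman}. There are LTCs of constant rate, distance and
locality~\cite{DELLM,PK}, and PCPs of length $O(n\log n)$~\cite{GJ}. The picture is different for
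robustness $1-\delta$ with $\delta$ small, which is what hardness of approximation requires.
A robust PCP with error $\delta$ is essentially a projection game (Label Cover instance) with
soundness $\delta$~\cite{DH}. Such games are usually obtained in one of two ways.
Parallel repetition~\cite{Raz} gives labels of $O(\log(1/\delta))$ symbols, but size
$n^{O(\log(1/\delta))}$. The constructions of~\cite{MR,DH,DM,BMV} have polynomial size, but labels
of $\poly(1/\delta)$ symbols. The Projection Games Conjecture~\cite{Moshkovitz}, a two-query form
of the conjecture of Bellare et al.~\cite{BGLR}, asks for polynomial size and short labels together.
A natural generic route to it is a better derandomization of parallel repetition or of direct
product testing (see~\cite{DM}).

In this paper we show that this route is closed, along with every route whose linear structure
exists over the rationals. The main step is a decomposition theorem
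(Theorem~\ref{thm:decomp}). It assumes nothing about distance, expansion or degrees. It says that a
code in characteristic zero with views of dimension $W$ falls apart into pieces of small dimension
at a cost polynomial in $W$. This bounds the robustness of generic LTCs (Theorem~\ref{thm:ltc}).
Since small pieces can be solved by exhaustive search, it also gives a subexponential approximation
algorithm for projection games (Theorem~\ref{thm:alg}), with a nearly matching hardness result
(Theorem~\ref{thm:hard}). Over finite fields the first half of our argument still applies. It shows
that a code which does not decompose must resemble a polynomial code, in that products of its
codewords span a code of large distance (Theorem~\ref{thm:mult}). In these two senses algebra is
necessary for low-error testing with small views.

Earlier impossibility results, by Feige and Kilian~\cite{FK} and by Moshkovitz, Ramnarayan and
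Yuen~\cite{MRY}, concern schemes that repeat a given game. Ours is an algorithm for the output game,
so it holds however that game was produced. The closest algorithms are those of Arora, Barak and
Steurer~\cite{ABS} for unique games and of Steurer~\cite{Steurer} for $d$-to-$1$ games. The latter
loses a polynomial in the number of preimages of a label. That number is typically exponential in
$W$, and in general is not bounded by any function of $W$. From these works we take the plan of
cutting a graph into pieces with few large eigenvalues, counted by the trace of a random walk.
The principle that local correlation without global correlation forces many large eigenvalues is
from~\cite{BRS}. The use of radial isotropy to bound dimension is due to Forster~\cite{Forster}, and
was brought to local codes by Dvir, Saraf and Wigderson~\cite{DSW}.

We do not settle the Projection Games Conjecture. Arbitrary games, and games that are linear only
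modulo a prime, may have large dimension over $\Q$. Our algorithm also needs perfect completeness,
which is the case the conjecture concerns.

\paragraph{Organization.}
Section~\ref{sec:define} contains the definitions and the statements of the results.
Section~\ref{sec:decomp} proves the decomposition theorem. Section~\ref{sec:apply} derives the
results on testers and games, and then turns to arbitrary fields.

\section{Definitions and Main Results}
\label{sec:define}

Let $\F$ be a field and $X$ a finite set of coordinates. A \emph{linear code} is a subspace
$C\subseteq\prod_{x\in X}\Sigma_x$, where each alphabet $\Sigma_x$ is a finite-dimensional vector
space over $\F$. For $S\subseteq X$ we write $C|_S$ for the projection of $C$ to $S$, and
$\dim(S)$ for the dimension of $C|_S$.

\begin{definition}[Test]
A \emph{test} is a probability distribution $\nu$ on $X\times Y$, where $Y$ is a finite set.
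The \emph{view} of $y\in Y$ is $\Gamma(y)=\{x:\nu(x,y)>0\}$. Let $\mu$ be the marginal of $\nu$ on
$X$. The test has \emph{size} at most $N$ if $\mu(x)\ge 1/N$ for all $x\in X$. A code has
\emph{local dimension} at most $W$ if $\dim(\Gamma(y))\le W$ for all $y$.
\end{definition}

Throughout, $W\ge 1$. Note that $|X|\le N$, and that every single coordinate has dimension at most
$W$. For a Tanner product code, $\nu$ is the uniform distribution on the edges of the defining
bipartite graph. One may then take $N$ to be the number of edges and $W$ to be the dimension of the
small code. The views may contain far more than $W$ coordinates.

Choose $y$ at random, and then choose $x,x'$ independently from $\nu$ conditioned on $y$.
For $f:X\to\R$ put
\[
Af(y)=\Exp[f(x)\mid y],\qquad \col(f)=\Exp[f(x)f(x')]=\Exp_y\big[(Af(y))^2\big].
\]
We write $\col(S)$ for $\col(1_S)$. By convexity, $\col(S)\ge\mu(S)^2$. We say that a partition
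$\{S_i\}$ of $X$ \emph{retains} the fraction $\sum_i\col(S_i)$ of the test. This is the probability
that $x$ and $x'$ lie in the same piece. Since $\sum_iA1_{S_i}(y)=1$, we have
\begin{equation}
\label{eq:plurality}
\Exp_y\Big[\max_i\Pr[x\in S_i\mid y]\Big]\ \ge\ \sum_i\col(S_i).
\end{equation}
Our bounds are expressed through the quantity
\[
\Delta(W,L)=2^{-8}\,(8W)^{-24L\ln(4L)}\qquad(L\ge1).
\]

\begin{theorem}[Decomposition]
\label{thm:decomp}
Let $C$ be a linear code over a field of characteristic zero, of local dimension at most $W$ with
respect to a test of size at most $N$. Let $d\ge\max\{W,2\}$ be an integer and let $L\ge1$ satisfy
$N\le d^L$. Then $X$ has a partition into pieces of dimension at most $d$ that retains at least a
$\Delta(W,L)$ fraction of the test.
\end{theorem}

The proof is given in Section~\ref{sec:decomp}.

\paragraph{Generic Constructions and Robust Testing.}
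For a word $r$ let
\[
\delta_C(r)=\min_{c\in C}\Pr_{x\sim\mu}[r_x\ne c_x],\qquad
\rho(r)=\Exp_y\Big[\min_{c\in C}\Pr[r_x\ne c_x\mid y]\Big].
\]
Following~\cite{BS}, the test is \emph{$\alpha$-robust} if $\rho(r)\ge\alpha\,\delta_C(r)$ for all
$r$. The next definition carries Theorem~\ref{thm:decomp} over to generic constructions over finite
fields.

\begin{definition}[Liftable code]
A code $C$ over $\F$ is \emph{$W$-liftable} for a test if there is an integer matrix, with a block
of columns for each coordinate, that has two properties. Its row space over $\F$ contains $C$, and
the columns belonging to any one view have rank at most $W$ over $\Q$.
\end{definition}

For example, start from any linear code, such as a tensor product or a Tanner product. Let each new
coordinate be a tuple of old symbols, or of fixed integer combinations of old symbols. If each view
involves at most $W$ old symbols, the new code is $W$-liftable. Direct product and direct sum
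encodings on arbitrary set systems are of this kind.

\begin{theorem}
\label{thm:ltc}
Fix a test of size at most $N$. Let $C$ be either a $W$-liftable code over any field, or a code of
local dimension at most $W$ in characteristic zero. Suppose that $C$ has dimension
$D>\max\{W,2\}$ and that $N\le(D-1)^L$, where $L\ge1$. Suppose also that distinct codewords agree on
$\mu$-measure at most $\gamma\in(0,1)$, and that $|C|\ge1+\gamma^{-1/2}$. Then there is a word $r$ with
\[
\delta_C(r)\ge1-3\sqrt\gamma\qquad\mbox{and}\qquad\rho(r)\le1-\Delta(W,L).
\]
\end{theorem}

So if $N=\poly(D)$, $\gamma\le\delta^2$ and the test is $(1-\delta)$-robust, then
$\Delta(W,L)\le4\delta$. This forces $W\ge(1/\delta)^{\Omega(1)}$ as $\delta\to0$.

\paragraph{Projection Games.}
A projection game is a bipartite multigraph on $X\cup Y$ with a finite label set $\Lambda_v$ at each
vertex and a map $M_e:\Lambda_y\to\Lambda_x$ on each edge $e=(x,y)$. Labels $a_y$ and $b_x$ satisfy
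$e$ if $M_e(a_y)=b_x$. The \emph{value} of the game is the largest fraction of edges satisfied by
one labeling. The game is \emph{satisfiable} if its value is $1$.

\begin{definition}[Dimension of a game]
A projection game has \emph{dimension} at most $W$ if it is presented as follows. Each $\Lambda_y$
is an explicit list of vectors in $\Q^W$, each $\Lambda_x$ is an explicit list of rational vectors,
and each $M_e$ is a rational matrix.
\end{definition}

The lists are arbitrary, so they can express any predicate. Here are some examples.
\begin{itemize}
\item If every $y$ has degree at most $s$, the game can be presented with dimension $s$. Number the
labels of each $x$, and replace each label of $y$ by the vector of its $s$ projections.
\item Suppose the labels of $y$ are assignments to at most $W$ variables, over any finite domain,
and the projections restrict them to subsets of the variables. The game has dimension at most $W$,
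whatever its degrees.
\item If the labels lie in $\Q^w$ and the projections are polynomials of degree at most $j$, the game
can be presented with dimension $\binom{w+j}{j}$.
\item The $k$-fold parallel repetition of a game of dimension $W$ has dimension at most $kW$, and
so does each of its subgames.
\end{itemize}

\begin{theorem}
\label{thm:alg}
For every $\beta\in(0,1]$ there is a deterministic algorithm with the following guarantee. Given a
satisfiable projection game of dimension at most $W$, with $N$ edges and description length $n$, it
runs in time $n^{O(N^\beta)}$ and finds a labeling that satisfies at least a
\[
\Delta(W,1/\beta)=(2W)^{-O(\beta^{-1}\log(2/\beta))}
\]
fraction of the edges.
\end{theorem}

\begin{corollary}
\label{cor:pgc}
Assume that for some $\epsilon>0$, 3SAT instances of size $m$ cannot be decided in time
$2^{O(m^\epsilon)}$. Consider a polynomial-time reduction from 3SAT to games of dimension $W(m)$.
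Suppose it maps satisfiable formulas to satisfiable games, and all other formulas to games of value
at most $\delta(m)$. Then there is a constant $c$ such that $\delta(m)\ge(2W(m))^{-c}$ for infinitely
many $m$.
\end{corollary}

In particular, for unbounded $k$, a polynomial-size subgame of the $k$-fold repeated clause-variable
game cannot have soundness $k^{-\omega(1)}$. The full repetition has soundness $2^{-\Omega(k)}$.
Known PCPs show that little is lost in Theorem~\ref{thm:alg}.

\begin{theorem}
\label{thm:hard}
Assume the Exponential Time Hypothesis. There is a constant $c>0$ such that the following holds for
every $\beta\in(0,c]$ and every sufficiently large constant $W$. No algorithm running in time
$2^{O(n^\beta)}$ distinguishes satisfiable games of dimension $W$ from those of value at most
$W^{-c/\beta}$.
\end{theorem}

\paragraph{Products of Codewords.}
For a code $C$ over any field, let $C^{*j}$ be the span of the words
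$(c_{1,x}\otimes\cdots\otimes c_{j,x})_{x\in X}$ with $c_1,\dots,c_j\in C$. When the symbols are
scalars, this is the span of the coordinatewise products of $j$ codewords.

\begin{theorem}
\label{thm:mult}
Let $C$ be a linear code over any field, of local dimension at most $W$ with respect to a test of
size at most $N$. Let $d\ge W$ and $0<\theta<1$. Then at least one of the following holds.
\begin{enumerate}
\item Some partition into pieces of dimension at most $d$ retains at least a $2^{-8}N^{-2\theta}$
fraction of the test.
\item There is a distribution $\pi$ on $X$ with the following property. For every $j\ge1$ there is
a set $Z$ with $\pi(Z)\ge\frac12$ and $\dim(Z)>d$, such that every nonzero word of $(C|_Z)^{*j}$
has support of $\pi$-measure at least $(2W^j)^{-1/\theta}$.
\end{enumerate}
\end{theorem}

To interpret this, suppose that no such partition retains a $\delta$ fraction of the test, and that
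$W=(1/\delta)^{o(1)}$. Taking $N^{-2\theta}=2^9\delta$, we find that for every fixed $j$ a
puncturing of dimension more than $d$ has a $j$th power of weighted distance $N^{-o(1)}$.
Theorems~\ref{thm:ltc}--\ref{thm:mult} are proved in Section~\ref{sec:apply}.

\section{Decomposing Tanner Product Codes}
\label{sec:decomp}

In this section we prove Theorem~\ref{thm:decomp}. We remove one piece at a time, and each piece is
found in three steps.
(1) We reweight the test so that it becomes hypercontractive.
(2) We show that a hypercontractive test has few large eigenvalues.
(3) We show that in characteristic zero there are many large eigenvalues, unless half of the new
weight lies on a set of small dimension. That set contains the piece we want.

We need some notation. Let $\nu'$ be a distribution whose support is contained in that of $\nu$,
and let $\pi$ be its marginal on $X$. We define $A'$ and $\col'$ from $\nu'$ as $A$ and $\col$ were
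defined from $\nu$. Let $P$ be the transition matrix of the walk $x\to y\to x'$ of $\nu'$, on the
support of $\pi$. Thus $P=A'^*A'$ is positive semidefinite on $L^2(\pi)$. We write
$\|g\|_{q,\pi}=(\Exp_\pi|g|^q)^{1/q}$. For $0<\theta<1$ we call $\nu'$
\emph{$\theta$-hypercontractive} if
\[
\col'(g)\le\|g\|_{q,\pi}^2\quad\mbox{for all }g:X\to\R,\qquad\mbox{where }q=\frac2{1+\theta}.
\]
In particular this gives $\col'(S)\le\pi(S)^{1+\theta}$ for every set $S$.

The first two lemmas concern only the test.

\begin{lemma}
\label{lem:reweight}
Let $0<\theta<1$, and let $T\subseteq X$ satisfy $\mu(T)\ge\frac12$. There is a
$\theta$-hypercontractive $\nu'$, with $\pi$ supported in $T$, such that every set $S\subseteq T$
with $\pi(S)\ge\frac12$ has a nonempty subset $S'$ satisfying
\[
\col(S')\ge2^{-7}N^{-2\theta}\mu(S').
\]
\end{lemma}

\begin{proof}
Among the functions supported in $T$ with $\|f\|_{q,\mu}=1$, choose $f$ to maximize $\col(f)$, and
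call the maximum $\kappa$. We may take $f\ge0$, since $\col(|f|)\ge\col(f)$. Comparing with $1_T$
gives $\kappa\ge\mu(T)^2/\mu(T)^{1+\theta}\ge\frac12$.

\paragraph{The new weights.}
At each $x$ with $f(x)>0$, the derivative of $\col(f)/\|f\|_{q,\mu}^2$ with respect to $f(x)$
vanishes. This says that
\[
\sum_y\nu(x,y)\,Af(y)=\kappa\,\mu(x)f(x)^{q-1}.
\]
Define $\nu'(x,y)=\nu(x,y)f(x)Af(y)/\kappa$. By the last equation, its marginal on $X$ is
$\pi(x)=\mu(x)f(x)^q$, so $\nu'$ is a probability distribution. Its marginal on $Y$ is that of
$\nu$ multiplied by $(Af)^2/\kappa$. On the support of this marginal we have $A'g=A(fg)/Af$. Hence
\begin{equation}
\label{eq:change}
\col'(g)=\col(fg)/\kappa .
\end{equation}
By the maximality of $\kappa$, the right side is at most $\|fg\|_{q,\mu}^2=\|g\|_{q,\pi}^2$.
So $\nu'$ is $\theta$-hypercontractive.

\paragraph{Returning to the old weights.}
Let $\pi(S)\ge\frac12$ and put $h=f1_S$. By (\ref{eq:change}) we have
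$\col(h)\ge\kappa\,\pi(S)^2\ge\frac18$. Since $\mu(x)f(x)^q\le1$, we have $f\le N^{1/q}$, and so
\[
\|h\|_{2,\mu}^2\le N^{(2-q)/q}\,\|f\|_{q,\mu}^q=N^\theta .
\]
Thus $\col(h)\ge\lambda\|h\|_{2,\mu}^2$ for $\lambda=N^{-\theta}/8$. We finish with the usual level
set argument. By Cauchy--Schwarz,
\[
\col(h)^2\le\Exp\big[\min\{h(x),h(x')\}^2\big]\cdot\Exp\big[\max\{h(x),h(x')\}^2\big],
\]
and the last factor is at most $2\|h\|_{2,\mu}^2$. So the sets $S_\tau=\{x:h(x)^2>\tau\}\subseteq S$
satisfy
\[
\int_0^\infty\col(S_\tau)\,d\tau=\Exp\big[\min\{h(x),h(x')\}^2\big]
\ge\frac{\lambda^2}2\|h\|_{2,\mu}^2=\frac{\lambda^2}2\int_0^\infty\mu(S_\tau)\,d\tau .
\]
Some nonempty $S_\tau$ therefore has $\col(S_\tau)\ge\frac12\lambda^2\mu(S_\tau)$.
\end{proof}

\begin{lemma}
\label{lem:few}
If $\nu'$ is $\theta$-hypercontractive, then $\tr P^{2t}\le N^{(1-\theta)^t}$ for every integer
$t\ge1$.
\end{lemma}

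\begin{proof}
All norms of functions on $X$ are taken with respect to $\pi$. We have $\|Pg\|_1\le\|g\|_1$ and
$\|Pg\|_2\le\col'(g)^{1/2}\le\|g\|_q$. Both bounds extend to complex $g$, because $|Pg|\le P|g|$.
Define $q_i$ by $1/q_i=1-\frac12(1-\theta)^i$, so that $q_0=2$ and $q_1=q$. The Riesz--Thorin
theorem, with weight $(1-\theta)^i$ on the second bound, gives
\[
\|Pg\|_{q_i}\le\|g\|_{q_{i+1}}\qquad(i\ge0).
\]
Hence $\|P^tg\|_2\le\|g\|_{q_t}$. Take $g=1_{\{x\}}/\pi(x)$ and write $\epsilon=(1-\theta)^t$.
Then $\|P^tg\|_2^2=P^{2t}(x,x)/\pi(x)$ and $\|g\|_{q_t}^2=\pi(x)^{-\epsilon}$. By concavity,
\[
\tr P^{2t}\le\sum_x\pi(x)^{1-\epsilon}\le|X|^\epsilon\le N^\epsilon.\qedhere
\]
\end{proof}

For the opposite inequality we place the coordinates in approximate radial isotropic position.
The next lemma is known~\cite{Barthe,Forster,DSW}, and we recall its short proof.

\begin{lemma}
\label{lem:iso}
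Let $(z_x)_{x\in Z}$ be finitely many nonzero vectors in $\R^k$, and let $\sigma$ be a distribution
on $Z$ of full support. Suppose that $\sigma\{x:z_x\in E\}\le(\dim E)/k$ for every subspace $E$.
Then there is an invertible matrix $B$ such that the unit vectors $u_x=Bz_x/|Bz_x|$ satisfy
$\sum_x\sigma(x)u_xu_x^T\preceq\frac2kI$.
\end{lemma}

\begin{proof}
By the hypothesis and Edmonds' description of the matroid base polytope, $k\sigma$ is a convex
combination of indicator vectors of bases among the $z_x$. For $s\in\R^Z$ let
$H(s)=\sum_xe^{s_x}z_xz_x^T$. By the Cauchy--Binet formula there is a constant $c>0$ such that
$\det H(s)\ge c\exp(\sum_{x\in J}s_x)$ for every basis $J$. So the smooth function
$\ln\det H(s)-k\sum_x\sigma(x)s_x$ is bounded below, and its gradient takes arbitrarily small values.

Put $B=H(s)^{-1/2}$ and $\ell_x=e^{s_x}|Bz_x|^2$. The partial derivatives are $\ell_x-k\sigma(x)$,
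so we can choose $s$ with $\ell_x\ge k\sigma(x)/2$ for all $x$. The lemma follows from
$\sum_x\ell_xu_xu_x^T=BH(s)B=I$.
\end{proof}

The following lemma is the only step that uses the characteristic.

\begin{lemma}
\label{lem:many}
Let $C$ have local dimension at most $W$ in characteristic zero, and let $d\ge2W$. Suppose that
every set $S$ with $\pi(S)\ge\frac12$ has $\dim(S)>d$. Then
$\tr P^{2t}\ge d\,(8W)^{-2t-1}$ for every integer $t\ge1$.
\end{lemma}

\begin{proof}
We discard the coordinates outside the support of $\pi$, and put $k_0=d/W$.

\paragraph{Real vectors.}
The entries of a generator matrix of $C$ lie in a finitely generated field, which embeds in
$\mathbb C$. The embedding preserves ranks. Let $U_x$ be the complex span of the columns that belong
to $x$, regarded as a real vector space. Then $\sum_{x\in S}U_x$ has real dimension $2\dim(S)$.

Let $\pi(S)\ge\frac12$. Each $U_x$ has dimension at most $2W$, so $S$ contains a sequence of more
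than $k_0$ coordinates, each of whose spaces is not contained in the sum of the earlier ones.
We can therefore choose linearly independent vectors from these spaces, one from each. There are
finitely many sets $S$, so a generic choice of vectors $v_x\in U_x$ has both of these properties:
\begin{itemize}
\item the vectors of any set of $\pi$-measure at least $\frac12$ have rank more than $k_0$;
\item the vectors of any view have rank at most $2W$.
\end{itemize}

\paragraph{Removing a heavy subspace.}
Let $V_0$ be a maximal subspace satisfying $\pi\{x:v_x\in V_0\}\ge(\dim V_0)/k_0$. The zero subspace
satisfies this condition, so $V_0$ exists. We have $\dim V_0\le k_0$, and hence the set
$Z=\{x:v_x\notin V_0\}$ has $\pi(Z)>\frac12$. Now pass to the quotient by $V_0$. By maximality, the
coordinates of $Z$ whose vectors fall in a given $s$-dimensional subspace of the quotient have
$\pi$-measure at most $s/k_0$.

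Let $k=\lfloor k_0/2\rfloor\ge k_0/4$, and apply a generic linear map from the quotient to $\R^k$.
Call the resulting vectors $z_x$, for $x\in Z$. A set of rank $s$ in the quotient has rank
$\min\{s,k\}$ in $\R^k$. So the $z_x$ are nonzero, and they satisfy the hypothesis of
Lemma~\ref{lem:iso} with $\sigma$ equal to $\pi$ conditioned on $Z$. Let $u_x$ be the unit vectors
given by that lemma, and set $u_x=0$ for $x\notin Z$. Then
\begin{equation}
\label{eq:iso}
\Exp_\pi[u_xu_x^T]\preceq\tfrac2kI .
\end{equation}
Each $u_x$ is a multiple of the image of $v_x$ under one fixed linear map. So the vectors $u_x$ of
any view still have rank at most $2W$.

\paragraph{Counting eigenvalues.}
Let $G$ be the matrix with entries $G(x,x')=\langle u_x,u_{x'}\rangle^2\,\pi(x')$. It is positive
semidefinite on $L^2(\pi)$ and has trace $\pi(Z)\le1$. Its entries are nonnegative, and by
(\ref{eq:iso}) its row sums are at most $2/k$. So its eigenvalues are at most $2/k$.

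Let $R_y=\Exp_{\nu'}[u_xu_x^T\mid y]$. This positive semidefinite matrix has rank at most $2W$, so
$\tr R_y^2\ge(\tr R_y)^2/(2W)$. Averaging over $y$ gives
\[
\tr(PG)=\Exp_y[\tr R_y^2]\ge\frac{\pi(Z)^2}{2W}\ge\frac1{8W}.
\]
Let $\phi_i$ be an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_i\ge0$, and put
$g_i=\langle\phi_i,G\phi_i\rangle$. Then $0\le g_i\le2/k$ and $\sum_ig_i\le1$. By Jensen's inequality,
\[
(8W)^{-2t}\le\Big(\sum_i\lambda_ig_i\Big)^{2t}\le\sum_i\lambda_i^{2t}g_i\le\frac2k\tr P^{2t}.
\]
The lemma follows since $k/2\ge d/(8W)$.
\end{proof}

Comparing the two bounds on the trace gives one piece of the partition.

\begin{lemma}
\label{lem:piece}
Under the hypotheses of Theorem~\ref{thm:decomp}, every set $T$ with $\mu(T)\ge\frac12$ has a
nonempty subset $S$ with $\dim(S)\le d$ and $\col(S)\ge2\Delta(W,L)\,\mu(S)$.
\end{lemma}

\begin{proof}
Let $\theta=12\ln(8W)\ln(4L)/\ln d$. Since $N\le d^L$, we have
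$2^{-7}N^{-2\theta}\ge2\Delta(W,L)$. If $\theta\ge1$, any single coordinate $x\in T$ will do,
because $\col(\{x\})\ge\mu(x)^2\ge\mu(x)/N$.

So assume $\theta<1$. Then $\ln d>12\ln(8W)$, and in particular $d\ge2W$. Let
$t=\lfloor\ln d/(6\ln(8W))\rfloor$. We have $t\ge1$, $\theta t\ge\ln(4L)$ and
$(8W)^{2t+1}\le d^{1/2}$. Take $\nu'$ from Lemma~\ref{lem:reweight}. By Lemma~\ref{lem:few},
\[
\tr P^{2t}\le N^{1/(4L)}\le d^{1/4}<d\,(8W)^{-2t-1}.
\]
So the hypothesis of Lemma~\ref{lem:many} fails, and some subset of $T$ has $\pi$-measure at least
$\frac12$ and dimension at most $d$. Lemma~\ref{lem:reweight} gives the required set $S$ inside it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Start with $T=X$. While $\mu(T)\ge\frac12$, remove from $T$ a piece given by Lemma~\ref{lem:piece}.
The removed pieces have total measure more than $\frac12$, so together they retain at least
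$\Delta(W,L)$. Make each remaining coordinate a piece of its own, of dimension at most $W\le d$.
\end{proof}

\section{Robust Testers and Projection Games}
\label{sec:apply}

In this section we use the decomposition first to fool a tester and then to solve a game. We end
with the part of the argument that survives over finite fields.

\subsection{Fooling a Robust Tester}

\begin{proof}[Proof of Theorem~\ref{thm:ltc}]
Apply Theorem~\ref{thm:decomp} with $d=D-1$. In the liftable case, apply it to the row space of the
integer matrix over $\Q$. The rank of an integer matrix over $\F$ is at most its rank over $\Q$. So
in both cases $C$ has dimension less than $D$ on each piece. Hence some nonzero codeword vanishes on
the piece, and the piece has measure at most $\gamma$.

Merge the pieces greedily into groups of measure at most $\sqrt\gamma+\gamma$, so that all groups
but at most one have measure at least $\sqrt\gamma$. There are at most $1+\gamma^{-1/2}$ groups.
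Give each group a different codeword, and let $r$ agree on each group with its codeword.

A codeword $c$ is the codeword of at most one group. On each of the other groups it agrees with $r$
on measure at most $\gamma$. So its total agreement with $r$ is at most
$2\sqrt\gamma+\gamma\le3\sqrt\gamma$. On the other hand, $r$ coincides with a codeword on every
piece, and so (\ref{eq:plurality}) gives $1-\rho(r)\ge\Delta(W,L)$.
\end{proof}

\subsection{Solving Games of Small Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $N\ge2$ and that no vertex is isolated. Let $d=\lceil N^\beta\rceil$ and
$L=1/\beta$. If $W>d$, it suffices to satisfy a single edge, since $1/N\ge W^{-L}\ge\Delta(W,L)$.
So assume $W\le d$.

\paragraph{The code.}
Let $\nu$ be the uniform distribution on the edges. Ignoring the label lists, define
\[
C=\big\{(b_x)_{x\in X}:\ \mbox{there are }a_y\in\Q^W\mbox{ with }M_ea_y=b_x
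\mbox{ for every edge }e=(x,y)\big\}.
\]
This is a linear code over $\Q$, and a generator matrix for it can be computed in polynomial time.
Its local dimension is at most $W$, since the symbols in the view of $y$ are linear functions of
$a_y$. If $(a^*,b^*)$ is a satisfying labeling, then $b^*\in C$.

\paragraph{Finding the partition.}
We follow the proof of Theorem~\ref{thm:decomp}. At each step we remove a nonempty set $S\subseteq T$
of dimension at most $d$ that maximizes $\col(S)/\mu(S)$. To find it, note that any set $S$ of
dimension at most $d$ has a subset $J$ with $|J|\le d$ and $\dim(J)=\dim(S)$. We call $J$ a
\emph{spanning subset} of $S$. We enumerate all $J\subseteq T$ with $|J|\le d$ and $\dim(J)\le d$,
and for each we compute
\[
\bar J=\{x\in T:\dim(J\cup\{x\})=\dim(J)\}.
\]
Maximizing $\col(S)/\mu(S)$ over nonempty $S\subseteq\bar J$ is a densest subgraph problem with
nonnegative rational weights, which is solvable in polynomial time~\cite{Goldberg}. By
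Lemma~\ref{lem:piece}, the resulting partition retains at least $\Delta(W,L)$.

\paragraph{Finding the labels.}
Assign each $y$ to a piece that receives the largest number of its edges. By (\ref{eq:plurality}),
at least a $\Delta(W,L)$ fraction of the edges join a vertex $y$ to its own piece. We satisfy all of
these edges.

For each piece $S$, take a spanning subset $J$ and try all labelings of $J$ from the lists. Each of
them extends in at most one way to a word of $C|_S$. We keep an extension if its symbols lie in the
lists $\Lambda_x$, and if every $y$ assigned to $S$ has a label satisfying all its edges into $S$.
The restriction of $b^*$ passes these checks, so the search succeeds. Different pieces label
different vertices, so there are no conflicts. Both enumerations take time $n^{O(d)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pgc}]
Let the reduction have output length at most $m^b$, and take $\beta=\min\{1,\epsilon/(2b)\}$. The
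algorithm of Theorem~\ref{thm:alg}, stopped at its time bound, runs in time $2^{O(m^\epsilon)}$.
If $\delta(m)<\Delta(W(m),1/\beta)$ for all large $m$, then the value of the labeling it returns
decides 3SAT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use two known results. The first is the theorem of Moshkovitz and Raz~\cite{MR}, in the robust
PCP form of Dinur and Harsha~\cite{DH}. There is a constant $b\ge1$ such that, for every fixed
$\delta\le\frac12$, 3SAT reduces in polynomial time to distinguishing satisfiable projection games
from those of value at most $\delta$. The games have description length $O_\delta(m^b)$, and every
$y$ has degree at most $\delta^{-b}$. The second is due to Dinur and Steurer~\cite{DS}. The $k$-fold
repetition of a projection game of value at most $\delta$ has value at most $(4\delta)^{k/4}$.

Put $c=1/(64b^2)$, $\delta=W^{-1/(2b)}$ and $k=\lfloor1/(2b\beta)\rfloor\ge1/(4b\beta)$. For large
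$W$, the repeated game has dimension at most $k\sqrt W\le W$. Its soundness is at most
$(4\delta)^{k/4}\le\delta^{k/8}\le W^{-c/\beta}$. Its description length is $n=O(m^{bk})$, so
$n^\beta=O(\sqrt m)$. An algorithm as in the statement would thus decide 3SAT in time
$2^{O(\sqrt m)}$.
\end{proof}

\subsection{Codes over Arbitrary Fields}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Suppose first that for every $T$ with $\mu(T)\ge\frac12$, the distribution $\pi$ of
Lemma~\ref{lem:reweight} gives measure at least $\frac12$ to some set of dimension at most $d$. Then
removing pieces as in the proof of Theorem~\ref{thm:decomp} yields the first alternative.

Otherwise there is a $\theta$-hypercontractive $\nu'$ for which every set of $\pi$-measure at least
$\frac12$ has dimension more than $d$. Fix $j$ and put $\eta=(2W^j)^{-1/\theta}$. Start with $Z$
equal to the support of $\pi$, and repeat the following step while possible. Choose a word
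$w_i\in C^{*j}$ whose support $S_i$ within the current $Z$ is nonempty and has $\pi(S_i)<\eta$, and
remove $S_i$ from $Z$. When the process stops, $(C|_Z)^{*j}$ has the required distance. It remains
to show that the removed measure $\omega=\sum_i\pi(S_i)$ is at most $\frac12$.

The word $w_i$ is nonzero at every coordinate of $S_i$ and vanishes on $S_{i'}$ for all $i'>i$. So
the words $w_i$ whose sets meet a given view are linearly independent on that view. The code
$C^{*j}$ has dimension at most $W^j$ on a view. Hence each view meets at most $W^j$ of the sets
$S_i$. By Cauchy--Schwarz and hypercontractivity,
\[
\frac{\omega^2}{W^j}\le\frac1{W^j}\Exp_y\Big[\Big(\sum_iA'1_{S_i}(y)\Big)^2\Big]
\le\sum_i\col'(S_i)\le\sum_i\pi(S_i)^{1+\theta}\le\eta^\theta\omega .
\]
Therefore $\omega\le W^j\eta^\theta=\frac12$. So $\pi(Z)\ge\frac12$, and consequently $\dim(Z)>d$.
\end{proof}

\begin{thebibliography}{99}

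\bibitem{ABS} S.~Arora, B.~Barak and D.~Steurer.
Subexponential algorithms for unique games and related problems. FOCS 2010.

\bibitem{BMV} M.~Bafna, D.~Minzer, N.~Vyas and Z.~Yun.
Quasi-linear size PCPs with small soundness from HDX. STOC 2025.

\bibitem{BRS} B.~Barak, P.~Raghavendra and D.~Steurer.
Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.

\bibitem{Barthe} F.~Barthe.
On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134, 1998.

\bibitem{BGLR} M.~Bellare, S.~Goldwasser, C.~Lund and A.~Russell.
Efficient probabilistically checkable proofs and applications to approximation. STOC 1993.

\bibitem{BS} E.~Ben-Sasson and M.~Sudan.
Robust locally testable codes and products of codes. RANDOM 2004.

\bibitem{DELLM} I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky and S.~Mozes.
Locally testable codes with constant rate, distance, and locality. STOC 2022.

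\bibitem{DH} I.~Dinur and P.~Harsha.
Composition of low-error 2-query PCPs using decodable PCPs. \emph{SIAM J. Comput.} 42, 2013.

\bibitem{DM} I.~Dinur and O.~Meir.
Derandomized parallel repetition via structured PCPs. \emph{Comput. Complexity} 20, 2011.

\bibitem{DS} I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition. STOC 2014.

\bibitem{DSW} Z.~Dvir, S.~Saraf and A.~Wigderson.
Breaking the quadratic barrier for 3-LCCs over the reals. STOC 2014.

\bibitem{FK} U.~Feige and J.~Kilian.
Impossibility results for recycling random bits in two-prover proof systems. STOC 1995.

\bibitem{Forster} J.~Forster.
A linear lower bound on the unbounded error probabilistic communication complexity.
\emph{J. Comput. Syst. Sci.} 65, 2002.

\bibitem{GJ} W.~Gay and F.~G.~Jeronimo.
Constant-query PCPs of length $O(n\log n)$ for Circuit-SAT via code-to-PCP holography.
arXiv:2611.37771, 2026.

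\bibitem{Goldberg} A.~V.~Goldberg.
Finding a maximum density subgraph. Technical report, UC Berkeley, 1984.

\bibitem{Moshkovitz} D.~Moshkovitz.
The Projection Games Conjecture and the NP-hardness of $\ln n$-approximating Set-Cover.
\emph{Theory of Computing} 11, 2015.

\bibitem{MRY} D.~Moshkovitz, G.~Ramnarayan and H.~Yuen.
A no-go theorem for derandomized parallel repetition: beyond Feige--Kilian. RANDOM 2016.

\bibitem{MR} D.~Moshkovitz and R.~Raz.
Two-query PCP with subconstant error. \emph{J. ACM} 57, 2010.

\bibitem{PK} P.~Panteleev and G.~Kalachev.
Asymptotically good quantum and locally testable classical LDPC codes. STOC 2022.

\bibitem{Raz} R.~Raz.
A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.

\bibitem{Steurer} D.~Steurer.
Subexponential algorithms for $d$-to-1 two-prover games and for certifying almost perfect
expansion. Manuscript, 2010.

\bibitem{Tanner} R.~M.~Tanner.
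A recursive approach to low complexity codes. \emph{IEEE Trans. Inform. Theory} 27, 1981.

\bibitem{Viderman} M.~Viderman.
A combination of testability and decodability by tensor products.
\emph{Random Struct. Algorithms} 46, 2015.

\end{thebibliography}

\end{document}
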